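\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Hb}[1]{\mathcal H^{#1}_b}
\newcommand{\eb}{\varepsilon}
\newcommand{\Dt}{\partial_t}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Dissipative Euler equations with unbounded vorticity]{Infinite energy solutions with unbounded vorticity for dissipative Euler equations in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q31, 35B41, 35B45}
\keywords{Euler equations, Ekman damping, uniformly local spaces, unbounded vorticity, global attractor}

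\begin{abstract}
We consider the planar Euler equations with Ekman damping for non-decaying initial data and forces whose vorticity lies only in the uniformly local space $L^p_b$. For every $p\ge2$ we prove global solvability, a dissipative estimate for all weak solutions, and the existence of a global attractor in the strong local Sobolev topology. This includes the critical energy--enstrophy space $H^1_b$, without any smallness assumption. For $p<2$ we show that no such estimate holds. Dissipativity was previously known for $p=\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the damped and driven Euler equations
\begin{equation}\label{eq}
\begin{cases}
\Dt u+(u,\nabla)u+\alpha u+\nabla\Pi=g,\\
\divv u=0,\quad u|_{t=0}=u_0,
\end{cases}
\end{equation}
on $\R^2$, with data $u_0$ and $g$ that need not decay at infinity. The constant $\alpha>0$ is the Ekman friction coefficient of large-scale geophysical models, see \cite{Ped}. We write $\omega=\curl u=\partial_1u_2-\partial_2u_1$.

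When the energy is finite, the natural phase space of \eqref{eq} is $H^1$, whose norm is made of the energy and the enstrophy. Attractors in bounded or periodic domains were studied in \cite{Il,BF,CVZ}. In the plane, Chepyzhov, Ilyin and Zelik \cite{CIZ} constructed strong attractors for solutions of finite energy and enstrophy, also with $\omega\in L^p$, $p\ge2$. No bound on $\|\omega\|_{L^\infty}$ is needed for the dissipative estimates in this setting.

For non-decaying solutions the corresponding spaces are
\begin{equation}\label{space}
\Hb p:=\{u\in[L^2_b(\R^2)]^2:\ \divv u=0,\ \curl u\in L^p_b(\R^2)\},\qquad
\|u\|_{\Hb p}:=\|u\|_{L^2_b}+\|\curl u\|_{L^p_b}.
\end{equation}
Here $\|h\|_{L^p_b}:=\sup_{x_0}\|h\|_{L^p(B^1_{x_0})}$, and $B^R_{x_0}$ is the open disc of radius $R$ with centre $x_0$. For $2\le p<\infty$, the space $\Hb p$ is the solenoidal part of $W^{1,p}_b$. In particular, $\Hb2$ is the uniformly local version of the energy--enstrophy space.

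The existing theory of \eqref{eq} in these spaces is confined to $p=\infty$. Building on Zelik's weighted energy method \cite{Z}, Chepyzhov and Zelik \cite[Theorem 1.1]{CZ} proved that for $u_0,g\in\Hb\infty$ the problem is globally well-posed and dissipative in $\Hb\infty$. They also constructed a global attractor, which attracts in $W^{1,q}_{loc}$ for all $q<\infty$. Their argument rests on the maximum principle for $\omega$. So do the results of Serfati \cite{Ser}, Gallay \cite{Gal} and Cobb and Koch \cite{CK} on undamped non-decaying flows.

For unbounded non-decaying vorticity, the results we know of concern the classical Euler equations. Taniuchi \cite{T} proved local in time existence in $\Hb p$ for $p>2$. He obtained global existence when $\|\omega(0)\|_{L^q_b}\le\Theta(q)$ for all finite $q$, where $\Theta$ is nondecreasing and $\int^\infty dq/\Theta(q)=\infty$; see also \cite{TTY,Rad}. Crippa and Stefani \cite{CS} proved global existence for $\omega(0)\in L^1\cap L^p_b$, $p>2$, that is, for vorticity that is integrable at infinity.

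Our aim is to find all $p$ for which the dissipative theory of \cite{CZ} holds in $\Hb p$. The answer is $p\ge2$. Weak solutions are understood as in Definition \ref{def.sol}; they are only required to be bounded in $\Hb2$ on bounded time intervals.

\begin{theorem}\label{th.main}
Let $2\le p\le\infty$ and $g\in\Hb p$.
\begin{enumerate}
\item For every $u_0\in\Hb p$, problem \eqref{eq} has a global weak solution. Every such solution satisfies
\begin{equation}\label{dis}
\|u(t)\|_{\Hb p}\le Q(\|u_0\|_{\Hb p})e^{-\alpha t}+Q(\|g\|_{\Hb p}),\qquad t\ge0,
\end{equation}
where the increasing function $Q$ depends only on $\alpha$. For $p=\infty$ the weak solution is unique.
\item There is a nonempty strictly invariant set $\mathcal A$, bounded in $\Hb p$, with the following property. For every finite $q\in[2,p]$, it is compact in $[W^{1,q}_{loc}(\R^2)]^2$ and attracts, in the topology of this space, all weak solutions starting from any bounded subset of $\Hb q$.
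\end{enumerate}
\end{theorem}

\begin{theorem}\label{th.neg}
Let $1\le p<2$ and $g=0$. For any $\eb,t_0,M>0$ there is $u_0\in\Hb\infty$ whose (unique) weak solution satisfies
\[
\|u_0\|_{\Hb p}\le\eb,\qquad \|\omega(t_0)\|_{L^p(B^1_0)}\ge M.
\]
Hence, for $p<2$, estimate \eqref{dis} fails and there is no bounded absorbing set in $\Hb p$.
\end{theorem}

The case $p=\infty$ of Theorem \ref{th.main} contains the theorem of \cite{CZ}. It adds that uniqueness holds in the larger class $L^\infty_{loc}(\R_+;\Hb2)$ and that the attractor of \cite{CZ} attracts all bounded subsets of $\Hb2$. Theorem \ref{th.main} also gives global existence for the classical Euler equations in $\Hb p$ for all $p\ge2$ (Corollary \ref{cor.euler}).

We do not claim uniqueness for $p<\infty$, and it should not be expected. The recent preprint \cite{Choi} constructs distinct finite energy Euler flows with the same initial vorticity in $\bigcap_{p<\infty}L^p$, and the change of time \eqref{time} below transfers such examples to \eqref{eq}. For this reason our statements cover all weak solutions.

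The role of $p=2$ can be seen from a rough count. If the fluid moves with speed $V$, then within the damping time the vorticity of a disc of radius about $V$ may gather in a unit disc. This allows $\|\omega\|_{L^p_b}\sim V^{2/p}$, and so a speed of order $V^{2/p}$. For $p>2$ the loop closes. For $p=2$ there are two obstacles. First, the velocity is unbounded, so a speed of propagation has to be extracted from the equation. Second, even with such a speed, the count returns $V$ times the size of the force and closes only for small forces.

We overcome the first obstacle with a local confinement lemma whose hypothesis is a \emph{quadratic} integral of the solution. This hypothesis can be averaged over the plane. The averaging shows that, in a given time, all particles of most unit discs travel a distance that does not depend on $V$. Only a small fraction of the enstrophy supplied by the force can therefore be gathered before it is damped, which removes the second obstacle.

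Several ideas are borrowed. Energy estimates on discs whose radius is adapted to the solution come from \cite{Z,CZ}. The control of $\|\omega\|_{L^p_b}$ through the propagation distance goes back to \cite{T}. Confinement of vorticity by weighted integrals is classical; see \cite{ISG}, and \cite{HLN} for unbounded velocities. The proof of Theorem \ref{th.neg} uses the drift of particles in front of a moving body, described by Darwin \cite{Dar}.

Sections \ref{s.prel} and \ref{s.flow} collect the facts we need about uniformly local norms, the pressure and the flow of a weak solution. The dissipative estimate is proved in Section \ref{s.dis}, and solvability in Section \ref{s.ex}. The attractor is constructed in Section \ref{s.att}. Theorem \ref{th.neg} is proved in Section \ref{s.neg}, and the confinement lemma in the Appendix.

\section{Preliminaries I: Uniformly local norms and the pressure}\label{s.prel}

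The letter $C$ denotes absolute constants; a dependence on an exponent is shown by a subscript. We write $h^\delta$ for the spatial convolution of $h$ with a standard mollifier supported in $B^\delta_0$. For $R\ge1$ and $1\le p\le\infty$ put
\[
\|h\|_{p,R}:=\sup_{x_0\in\R^2}R^{-2/p}\|h\|_{L^p(B^R_{x_0})},
\]
so that $\|h\|_{p,1}=\|h\|_{L^p_b}$. Covering a large disc by small ones gives
\begin{equation}\label{scales}
\|h\|_{p,R}\le C\|h\|_{p,\rho},\qquad \|h\|_{p,\rho}\le(R/\rho)^{2/p}\|h\|_{p,R},\qquad 1\le\rho\le R.
\end{equation}
By H\"older's inequality, $\|h\|_{q,R}\le C\|h\|_{p,R}$ for $q\le p$.

Let $\Gamma(x)=x^\perp/(2\pi|x|^2)$ be the Biot--Savart kernel. If $\divv u=0$ and $B$ is a disc, then $u-\Gamma*(\omega1_B)$ is harmonic in $B$. Together with the Calder\'on--Zygmund inequality, this gives the interior estimate
\begin{equation}\label{ell}
\|\nabla u\|_{L^q(B^{3\rho}_{x_0})}\le C_q\big(\|\omega\|_{L^q(B^{4\rho}_{x_0})}+\rho^{2/q-2}\|u\|_{L^2(B^{4\rho}_{x_0})}\big),\qquad 2\le q<\infty.
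\end{equation}

We shall measure solutions by the norms
\[
N_\rho(u):=\rho\|\curl u\|_{2,\rho}+\|u\|_{2,\rho},\qquad\rho\ge1,
\]
which have the dimension of a velocity. By \eqref{scales},
\begin{equation}\label{equiv}
\|\curl u\|_{L^2_b}\le N_\rho(u),\qquad \|u\|_{\Hb2}\le\rho N_\rho(u),\qquad N_\rho(u)\le C\rho\|u\|_{\Hb2}.
\end{equation}

\begin{lemma}\label{lem.cub}
If $u\in\Hb2$ and $1\le\rho\le R$, then $\|u\|_{3,R}^3\le CN_\rho(u)\|u\|_{2,R}^2$.
\end{lemma}

\begin{proof}
On a disc $B$ of radius $\rho$, the Gagliardo--Nirenberg inequality and \eqref{ell} give
\[
\|u\|^3_{L^3(B)}\le C\|u\|^2_{L^2(B)}\big(\|\nabla u\|_{L^2(B)}+\rho^{-1}\|u\|_{L^2(B)}\big)\le CN_\rho(u)\|u\|^2_{L^2(B)}.
\]
Sum this over a covering of $B^R_{x_0}$ by such discs, contained in $B^{3R}_{x_0}$ and of bounded overlap.
\end{proof}

The pressure is defined by the usual local expansion, cf.\ \cite{LR,Z}. Let $\mathbb Kw=(-\Delta)^{-1}\sum\partial_i\partial_jw_{ij}$, and let $K$ be the kernel of this singular integral operator. For a matrix field $w\in L^q_b$, $1<q<\infty$, and $x\in B^{2R}_{x_0}$, put
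\[
\Pi_{R,x_0}(x):=\mathbb K\big(w1_{B^{4R}_{x_0}}\big)(x)+\int_{|y-x_0|>4R}\big(K(x-y)-K(x_0-y)\big):w(y)\,dy.
\]
The difference of the kernels is at most $CR|y-x_0|^{-3}$. Hence
\begin{equation}\label{press}
R^{-2/q}\|\Pi_{R,x_0}\|_{L^q(B^{2R}_{x_0})}\le C_q\|w\|_{q,R}.
\end{equation}
Moreover, $\Pi_{R,x_0}$ depends continuously on $w$ with respect to $L^q_{loc}$-convergence of sequences that are bounded in $L^q_b$.

For compactly supported $w$, the function $\Pi_{R,x_0}$ differs from $\mathbb Kw$ by a constant. By approximation, the gradients of the functions $\Pi_{R,x_0}$ therefore agree on overlaps for every $w\in L^q_b$. They define a distribution $\nabla P(w)$ on $\R^2$, which is the pressure gradient used in \cite{Z,CZ}.

\section{Preliminaries II: Weak solutions and their flows}\label{s.flow}

Replacing $u$ by $\alpha^{-1}u(t/\alpha,x)$ and $g$ by $\alpha^{-2}g$, \emph{we assume from now on that $\alpha=1$}. We write $f:=\curl g$.

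\begin{definition}\label{def.sol}
Let $g\in\Hb2$ and let $I$ be a closed, possibly unbounded, interval. A weak solution on $I$ is a function $u$ that belongs to $L^\infty(I';\Hb2)$ for every compact interval $I'\subset I$ and satisfies, in the sense of distributions,
\[
\Dt u+\divv(u\otimes u)+u+\nabla P(u\otimes u)=g.
\]
\end{definition}

By \eqref{ell} and \eqref{press}, for every disc $B$ we have $u\in L^\infty(I';H^1(B))$ and $\Dt u\in L^\infty(I';H^{-1}(B))$. Thus $u\in C(I;L^2_{loc})$, and bounds in $\Hb2$ that hold for almost all $t$ hold for all $t$. Two solutions that agree at a common endpoint can be concatenated.

The same regularity allows us to multiply the equation by $\varphi u$ with $\varphi\in C_0^\infty(B^{2R}_{x_0})$. This gives
\begin{equation}\label{energy}
\frac d{dt}\int\varphi|u|^2dx+2\int\varphi|u|^2dx=2\int\varphi\,g\cdot u\,dx+\int\big(|u|^2+2\Pi_{R,x_0}\big)\,u\cdot\nabla\varphi\,dx.
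\end{equation}
Taking the curl of the equation, we get
\begin{equation}\label{vort}
\Dt\omega+\divv(u\omega)=F,\qquad F:=f-\omega.
\end{equation}

\begin{lemma}\label{lem.comp}
Let $u_n$ be weak solutions on a compact interval $I$ with forces $g_n$. Suppose that $u_n(t)$ and $g_n$ are uniformly bounded in $\Hb2$ and that $g_n\to g$ in $L^2_{loc}$. Then a subsequence converges in $C(I;L^q_{loc})$, for all $q<\infty$, to a weak solution with force $g$.
\end{lemma}

\begin{proof}
The convergence follows from the above bounds on $u_n$ and $\Dt u_n$ and the Aubin--Lions lemma. Then $u_n\otimes u_n$ is bounded in $L^2_b$ and converges in $L^2_{loc}$, uniformly in $t$. So we may pass to the limit in the nonlinear term and in the pressure.
\end{proof}

We use the following results of DiPerna and Lions \cite[Sections II, III]{DiL}; see also \cite[Section 3]{CDL}. Their growth condition holds because $|u|/(1+|x|)\le1+|u|^3/(1+|x|)^3$, and the $L^1(\R^2)$-norm of the last term is at most $C\|u\|^3_{L^3_b}$.

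\begin{proposition}\label{prop.dl}
Let $I$ be a compact interval and $u\in L^\infty(I;\Hb2)$.
\begin{enumerate}
\item There is a unique (up to null sets) family of measure preserving maps $X_{t,s}$, $t,s\in I$, such that for a.e.\ $y$ the curve $t\mapsto X_{t,s}(y)$ is an absolutely continuous solution of $\dot X=u(t,X)$, $X(s)=y$. Moreover, $X_{t,t'}\circ X_{t',s}=X_{t,s}$ a.e.
\item If $u_n$ is bounded in $L^\infty(I;\Hb2)$ and $u_n\to u$ in $L^1(I;L^1_{loc})$, then $X^n_{t,s}\to X_{t,s}$ locally in measure for all $t,s\in I$.
\item If $\omega,F\in L^\infty(I;L^2_b)$ and $\Dt\omega+\divv(u\omega)=F$, then
\[
\Dt\omega^\delta+(u,\nabla)\omega^\delta=F^\delta+E_\delta,
\]
where $E_\delta\to0$ in $L^1(I;L^1_{loc})$ as $\delta\to0$.
\end{enumerate}
\end{proposition}

It follows that every weak solution satisfies
\begin{equation}\label{duh}
\omega(t)=e^{-(t-s)}\omega(s)\circ X_{s,t}+\int_s^te^{-(t-t')}f\circ X_{t',t}\,dt',\qquad s\le t.
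\end{equation}
Indeed, integrating along trajectories gives this identity with $\omega^\delta$ in place of $\omega$ and $f^\delta+E_\delta$ in place of $f$. Consider the set of points whose trajectories stay in $B^n_0$ during $[s,t]$. Since the flow preserves measure, all terms converge in $L^1$ on this set. As $n\to\infty$, these sets exhaust the plane up to a null set.

\section{Dissipative estimates}\label{s.dis}

This section is devoted to the following quantitative form of \eqref{dis}.

\begin{theorem}\label{th.dis}
Let $2\le p\le\infty$, $u_0,g\in\Hb p$ and $a:=1+\|u_0\|_{\Hb p}+\|g\|_{\Hb p}$. Every weak solution on $[0,\infty)$ with $u(0)=u_0$ satisfies
\begin{align}
\|u(t)\|_{\Hb p}&\le\exp(Ca^4),&&t\ge0,\label{unif}\\
\|u(t)\|_{\Hb p}&\le\exp\big(C(1+\|g\|_{\Hb p})^4\big),&&t\ge Ca^8.\label{absorb}
\end{align}
\end{theorem}

These bounds imply \eqref{dis}. Indeed, they give
\[
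\|u(t)\|_{\Hb p}\le Q_1(a)e^{-t}+Q_1(1+\|g\|_{\Hb p}),\qquad Q_1(a):=\exp(2Ca^8),
\]
and $Q_1(a)\le Q_1(1+2\|u_0\|_{\Hb p})+Q_1(1+2\|g\|_{\Hb p})$.

The basic tool is the following confinement lemma, which is proved in the Appendix.

\begin{lemma}\label{lem.conf}
There is an absolute constant $c_0>0$ with the following property. Let $u$ be a weak solution on $[t_0,t_1]$, let $\tau:=t_1-t_0$ and $\ell>0$, and put
\begin{equation}\label{dens}
\mathfrak e(x):=\tau^2|\omega(t_1,x)|^2+\tau\int_{t_0}^{t_1}\big(|\omega|^2+\ell^{-2}|u|^2+\tau^2|F|^2\big)(t,x)\,dt.
\end{equation}
If $\int_{B^{4\ell}_{x_0}}\mathfrak e\,dx\le c_0\ell^2$, then $X_{t_1,t_0}(y)\in B^{2\ell}_{x_0}$ for a.e.\ $y\in B^\ell_{x_0}$.
\end{lemma}

Put $G:=1+\|g\|_{\Hb2}$. In the next three lemmas, $u$ is a weak solution on an interval $I$, and $\rho$ and $V$ are numbers such that
\begin{equation}\label{H}
\rho\ge1,\qquad V\ge\rho G,\qquad N_\rho(u(t))\le V\quad\text{for all }t\in I.
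\end{equation}
We first show that $V$ bounds the speed of propagation, and that averages over discs of radius much larger than $V$ obey linear dissipative estimates.

\begin{lemma}\label{lem.large}
There is an absolute constant $\kappa\ge1$ such that, if \eqref{H} holds and $R:=\kappa V$, then for all $s,t\in I$
\begin{equation}\label{speed}
|X_{t,s}(y)-y|\le R(1+|t-s|)\quad\text{for a.e. }y.
\end{equation}
Moreover, for $2\le p\le\infty$ the quantity $D_p(t):=\|u(t)\|_{2,R}+\|\omega(t)\|_{p,R}$ satisfies
\begin{equation}\label{large}
D_p(t)\le C\big(e^{-(t-s)/4}D_p(s)+\|g\|_{\Hb p}\big),\qquad s\le t.
\end{equation}
\end{lemma}

\begin{proof}
Take $\ell=\rho$ and a time interval of length $\tau\le c\rho/V$, where $c\le1$; thus $\tau\le1$. By \eqref{H}, the $L^2$-norms of $\omega$, $\rho^{-1}u$ and $F$ on any disc of radius $4\rho$ are at most $CV$. The integral of \eqref{dens} over such a disc is therefore at most $C\tau^2V^2\le Cc^2\rho^2$. Fix $c$ so that $Cc^2\le c_0$.

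Lemma \ref{lem.conf}, applied to countably many discs covering the plane, shows that almost every particle is displaced by at most $3\rho$ over such a time interval. Dividing $[s,t]$ into at most $1+V(t-s)/(c\rho)$ of these intervals, we obtain \eqref{speed} for $s\le t$ with any $\kappa\ge3/c$. The case $s>t$ follows because $X_{s,t}$ is the inverse of $X_{t,s}$.

Since the flow preserves measure, \eqref{speed} and \eqref{scales} give
\begin{equation}\label{compos}
\|h\circ X_{s,t}\|_{p,R}\le C(1+|t-s|)\|h\|_{p,R},\qquad 2\le p\le\infty.
\end{equation}
Inserting this in \eqref{duh}, we get the bound \eqref{large} for the vorticity.

For the velocity, use \eqref{energy} with $0\le\varphi\le1$, $\varphi=1$ on $B^R_{x_0}$ and $|\nabla\varphi|\le C/R$. Put $y(t):=R^{-2}\int\varphi|u|^2dx$. By \eqref{press} with $q=3/2$ and Lemma \ref{lem.cub},
\[
y'+y\le C\|g\|^2_{L^2_b}+CR^{-1}\|u\|^3_{3,R}\le C\|g\|^2_{L^2_b}+C\kappa^{-1}\|u\|_{2,R}^2,
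\]
where $C$ does not depend on $\kappa$. Fix $\kappa\ge3/c$ so that $C\kappa^{-1}\le1/2$. Integrating in time and taking the supremum over $x_0$, we find
\[
\|u(t)\|^2_{2,R}\le Ce^{-(t-s)}\|u(s)\|^2_{2,R}+C\|g\|^2_{L^2_b}+\frac12\int_s^te^{-(t-t')}\|u(t')\|^2_{2,R}\,dt'.
\]
Gronwall's lemma completes the proof.
\end{proof}

From now on $R=\kappa V$. Estimate \eqref{compos} allows the $L^2$-norm of $h\circ X_{s,t}$ on a small disc to be of order $R\|h\|_{L^2_b}$. The next lemma is the key step: it improves this by an arbitrarily small factor when $R$ is large.

\begin{lemma}\label{lem.disp}
Assume \eqref{H}. Let $s<t$ be points of $I$, and suppose that $D_2\le m$ on $[s,t]$ for some $m\ge G$. Then, for every integer $k\ge1$ with $2^k\le R$ and every $h\in L^2_b$,
\begin{equation}\label{disp}
\rho\|h\circ X_{s,t}\|_{2,\rho}\le C\Big(\rho+2^k+\frac{m(1+t-s)^3}{\sqrt k}\,R\Big)\|h\|_{L^2_b}.
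\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0$ and put $\sigma:=t-s$, $\tau:=\sigma/k$ and $L:=2R(1+\sigma)$. For $j=0,\dots,k-1$, let $\mathfrak e_j$ be the function \eqref{dens} for the time interval $[s+j\tau,s+(j+1)\tau]$ and the length $\ell_j:=2^j$. Define
\[
Z_j:=\Big\{x:\ \int_{B^{4\ell_j}_x}\mathfrak e_j>c_0\ell_j^2\Big\},\qquad Z:=\bigcup_{j=0}^{k-1}Z_j.
\]
We have $L+1+4\ell_j\le3L$ and $\ell_j\ge1$. Chebyshev's inequality, Fubini's theorem and \eqref{scales} give
\[
|Z_j\cap B^{L+1}_{x_0}|\le C\int_{B^{3L}_{x_0}}\mathfrak e_j\le CL^2m^2\tau^2(1+\tau^2).
\]
This bound is independent of $j$ and carries the factor $\tau^2=\sigma^2/k^2$. Summing over $j$, we get
\begin{equation}\label{bad}
|Z\cap B^{L+1}_{x_0}|\le CR^2m^2(1+\sigma)^6k^{-1}.
\end{equation}

Let $\mathcal F:=\{y:\ |X_{t,s}(y)-y|>2^{k+1}\}$ be the set of fast particles. If $x\notin Z$, then $k$ successive applications of Lemma \ref{lem.conf} show that $X_{t,s}$ maps almost all of $B^1_x$ into $B^{2^k}_x$. Thus $|\mathcal F\cap B^1_x|=0$ for $x\notin Z$, and Fubini's theorem yields
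\begin{equation}\label{fast}
\pi\int_{\mathcal F\cap B^L_{x_0}}|h|^2dy\le\int_{B^{L+1}_{x_0}}\int_{\mathcal F\cap B^1_x}|h|^2\,dy\,dx\le|Z\cap B^{L+1}_{x_0}|\,\|h\|^2_{L^2_b}.
\end{equation}

Finally, let $A:=\{y:\ X_{t,s}(y)\in B^\rho_{x_0}\}$, so that $\|h\circ X_{s,t}\|_{L^2(B^\rho_{x_0})}=\|h\|_{L^2(A)}$. By \eqref{speed}, $A\subset B^L_{x_0}$ up to a null set, so the part $A\cap\mathcal F$ is controlled by \eqref{fast} and \eqref{bad}. The part $A\setminus\mathcal F$ lies in the disc of radius $\rho+2^{k+1}$ about $x_0$ and contributes at most $C(\rho+2^k)\|h\|_{L^2_b}$.
\end{proof}

As a consequence, a large bound $V$ in \eqref{H} can be halved.

\begin{lemma}\label{lem.half}
There is an absolute constant $C_*$ with the following property. Let $m\ge G$, $\rho:=8\kappa m$ and
\[
V\ge V_*(m):=\exp(C_*m^4).
\]
Then $V\ge\rho G$. If, in addition, $N_\rho(u)\le V$ and $D_2\le m$ on $[s,t]$, and
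\[
e^{-(t-s)/2}\|\omega(s)\|_{L^2_b}\le m,
\]
then $N_\rho(u(t))\le V/2$.
\end{lemma}

\begin{proof}
Take $C_*$ so large that $V_*(m)\ge8\kappa m^2\ge\rho G$; then \eqref{H} holds on $[s,t]$. By \eqref{scales},
\[
\|u(t)\|_{2,\rho}\le Rm/\rho=V/8.
\]
Now apply \eqref{disp} to both terms of \eqref{duh}. (If $t=s$, then \eqref{disp} is trivial.) The exponential factors absorb the cubic ones, so for $2^k\le R$
\begin{align*}
\rho\|\omega(t)\|_{2,\rho}&\le C\big(e^{-(t-s)/2}\|\omega(s)\|_{L^2_b}+G\big)\big(\rho+2^k+mRk^{-1/2}\big)\\
&\le C'm(m+2^k)+C'm^2k^{-1/2}V,
\end{align*}
with an absolute constant $C'\ge1$. Choose $k:=\lceil(8C'm^2)^2\rceil$, so that the last term is at most $V/8$. Then enlarge $C_*$ so that $V_*(m)\ge8C'm(m+2^k)$. This also ensures that $2^k\le R$. Altogether, $N_\rho(u(t))\le3V/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.dis}]
\emph{Step 1: a uniform bound in $\Hb2$.} By \eqref{large} and \eqref{scales}, there is an absolute constant $C_1\ge1$ such that \eqref{H} on $[0,T]$, with any $\rho$ and $V$, implies
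\[
D_2(t)\le m:=C_1(G+\|u_0\|_{\Hb2}),\qquad t\in[0,T].
\]
Put $\rho:=8\kappa m$ and
\[
V:=\max\Big\{V_*(m),\ \sup_{0\le t\le T}N_\rho(u(t))\Big\},
\]
which is finite by the definition of a weak solution. Lemma \ref{lem.half} with $s=0$ gives $\sup_{[0,T]}N_\rho(u)\le V/2$, and this forces $V=V_*(m)$. Since $T$ is arbitrary,
\begin{equation}\label{step1}
N_\rho(u(t))\le V_*(m),\qquad t\ge0.
\end{equation}
By \eqref{equiv}, $\|u(t)\|_{\Hb2}\le\exp(Ca^4)$ for all $t\ge0$.

\emph{Step 2: an absorbing ball in $\Hb2$.} Put $m_0:=C_2G$, $\rho_0:=8\kappa m_0$ and $V_0:=V_*(m_0)$, where the absolute constant $C_2\ge1$ is fixed below. Suppose that $N_{\rho_0}(u)\le V$ on $[s,\infty)$ for some $V\ge V_0$. Then $D_2(s)\le CV$ by \eqref{scales}. Hence \eqref{large} gives
\[
D_2(t)\le CG,\qquad t\ge s':=s+4\log V,
\]
with a constant independent of $C_2$. We take $C_2$ to be at least this constant, so that $D_2\le m_0$ on $[s',\infty)$. Also $\|\omega(s')\|_{L^2_b}\le V$ by \eqref{equiv}. Lemma \ref{lem.half}, with initial time $s'$, now shows that
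\[
N_{\rho_0}(u(t))\le V/2,\qquad t\ge s+6\log V.
\]
By Step 1 we may start from $s=0$ and $V=2^nV_0\le\exp(Ca^4)$ for some integer $n\ge0$. After $n\le Ca^4$ halvings we obtain
\begin{equation}\label{step2}
N_{\rho_0}(u(t))\le V_0,\qquad t\ge T_0:=Ca^8.
\end{equation}

\emph{Step 3: general $p$.} Whenever \eqref{H} holds on $[s,\infty)$, estimates \eqref{large} and \eqref{scales} give
\[
\|u(t)\|_{\Hb p}\le RD_p(t)\le CV\big(e^{-(t-s)/4}\|u(s)\|_{\Hb p}+\|g\|_{\Hb p}\big),\qquad t\ge s.
\]
With $s=0$ and \eqref{step1}, this yields \eqref{unif}. With $s=T_0$, \eqref{step2} and \eqref{unif}, it yields \eqref{absorb}.
\end{proof}

\begin{remark}
For $p>2$ the absorbing ball has polynomial radius
\[
C_p(1+\|g\|_{\Hb p})^\gamma,\qquad \gamma:=\frac{2p-2}{p-2}\quad(\gamma=2\text{ if }p=\infty).
\]
Indeed, let $m:=C(1+\|g\|_{\Hb p})$ with $C$ large, and let $\rho:=8\kappa m$. If \eqref{H} holds for large times, then \eqref{large} eventually gives $D_p\le m$. By \eqref{scales},
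\[
N_\rho(u)\le C\big(\rho\|\omega\|_{p,\rho}+\|u\|_{2,\rho}\big)\le Cm^{2-2/p}V^{2/p}+CV/8.
\]
Here the factor $C$ in the last term can be dropped, since $\|u\|_{2,\rho}$ enters $N_\rho$ with coefficient one. So the halving in Step 2 continues down to $V=C_pm^\gamma$. At that stage $\|\omega\|_{L^p_b}\le R^{2/p}m\le C_pm^\gamma$, and Morrey's inequality with \eqref{ell} gives $\|u\|_{L^\infty}\le C_p(\rho\|\omega\|_{p,\rho}+\|u\|_{2,\rho})\le C_pm^\gamma$. We do not know whether a polynomial bound holds for $p=2$.
\end{remark}

\section{Existence and uniqueness}\label{s.ex}

From \cite[Theorem 1.1]{CZ} we use only the following statement: \emph{if $u_0,g\in\Hb\infty$, then \eqref{eq} has exactly one weak solution in $L^\infty(\R_+;\Hb\infty)$.}

\begin{proof}[Proof of Theorem \ref{th.main}(1)]
The mollified data $u_0^\delta$ and $g^\delta$ belong to $\Hb\infty$, are bounded in $\Hb2$, and converge to $u_0$ and $g$ in $L^2_{loc}$. By \eqref{unif}, the corresponding solutions are bounded in $L^\infty(\R_+;\Hb2)$ uniformly in $\delta$. Lemma \ref{lem.comp} and a diagonal argument give a global weak solution with data $u_0$ and $g$.

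Estimate \eqref{dis} holds for every weak solution by Theorem \ref{th.dis}. In particular, if $p=\infty$, every weak solution lies in $L^\infty(\R_+;\Hb\infty)$ and so coincides with the solution of \cite{CZ}.
\end{proof}

\begin{corollary}\label{cor.euler}
Let $2\le p\le\infty$ and $u_0\in\Hb p$. Then the Euler equations without damping and forcing have a global weak solution $U\in L^\infty_{loc}([0,\infty);\Hb p)$ with $U(0)=u_0$.
\end{corollary}

\begin{proof}
The formula
\begin{equation}\label{time}
u(t)=e^{-t}U(1-e^{-t})
\end{equation}
is a bijection between solutions $U$ of the Euler equations on $[0,1)$ and solutions $u$ of \eqref{eq} with $g=0$ on $[0,\infty)$. Theorem \ref{th.main} therefore gives a solution $U$ that is bounded in $\Hb p$ on $[0,1/2]$, whatever the size of $u_0$. It remains to restart from $U(1/2)$, and so on.
\end{proof}

\section{The attractor}\label{s.att}

For $\mathcal B\subset\Hb2$, let $S(t)\mathcal B$ be the set of values $u(t)$ of all global weak solutions with $u(0)\in\mathcal B$. Let $\mathcal K$ be the set of weak solutions on $\R$ that are bounded in $\Hb2$, and put
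\[
\mathcal A:=\{u(0):\ u\in\mathcal K\}.
\]
In Theorem \ref{th.main}, strict invariance means that $S(t)\mathcal A=\mathcal A$ for all $t\ge0$. Attraction of $\mathcal B$ means that $S(t)\mathcal B$ lies in any given neighbourhood of $\mathcal A$ for all sufficiently large $t$. The definition of $\mathcal A$ does not involve $p$.

\begin{lemma}\label{lem.K}
If $g\in\Hb p$, $2\le p\le\infty$, then $\mathcal A$ is bounded in $\Hb p$, and every $u\in\mathcal K$ satisfies
\begin{equation}\label{duhK}
\omega(0)=\int_{-\infty}^0e^{s}f\circ X_{s,0}\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{dis} with $p=2$ and let the initial time tend to $-\infty$. This gives $\|u(t)\|_{\Hb2}\le Q(\|g\|_{\Hb2})$ for all $t$. Thus \eqref{H} holds on $\R$ with $\rho=1$ and with $V$ independent of $u\in\mathcal K$.

By \eqref{compos}, the first term in \eqref{duh} tends to zero in $L^2_b$ as $s\to-\infty$, which proves \eqref{duhK}. Using \eqref{compos} in \eqref{duhK}, we bound $\omega(0)$ in $L^p_b$.
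\end{proof}

In particular, for $g\in\Hb\infty$ the set $\mathcal A$ is generated by the complete solutions that are bounded in $\Hb\infty$, so it is the attractor of \cite{CZ}.

\begin{proposition}\label{prop.ac}
Let $2\le q<\infty$ and $g\in\Hb q$. Let $u_n$ be weak solutions on $[-t_n,\infty)$, where $t_n\to\infty$ and $u_n(-t_n)$ is bounded in $\Hb q$. Then a subsequence of $u_n(0)$ converges in $W^{1,q}_{loc}$ to an element of $\mathcal A$.
\end{proposition}

\begin{proof}
By \eqref{unif}, the solutions $u_n$ are uniformly bounded in $\Hb q$. By Lemma \ref{lem.comp}, a subsequence converges in $C_{loc}(\R;L^q_{loc})$ to some $u\in\mathcal K$. Condition \eqref{H} holds for all $u_n$ and for $u$ with $\rho=1$ and a common $V$.

Fix a disc $B$ and $s<0$. By \eqref{speed}, the maps $X^n_{s,0}$ and $X_{s,0}$ send almost all of $B$ into one disc $B'$. By Proposition \ref{prop.dl}(2), $\tilde f\circ X^n_{s,0}\to\tilde f\circ X_{s,0}$ in $L^q(B)$ for every $\tilde f\in C_0^\infty(\R^2)$. Since all these maps preserve measure, replacing $\tilde f$ by $f$ changes each composition by at most $\|f-\tilde f\|_{L^q(B')}$. Hence
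\[
f\circ X^n_{s,0}\to f\circ X_{s,0}\quad\text{in }L^q(B).
\]
By \eqref{compos}, the $L^q(B)$-norms of these functions are $O(1+|s|)$ uniformly in $n$.

Now write \eqref{duh} for $u_n$ on $[-t_n,0]$. Its first term is $O((1+t_n)e^{-t_n})$ in $L^q(B)$. By dominated convergence, its second term converges in $L^q(B)$ to the right-hand side of \eqref{duhK}. Thus $\omega_n(0)\to\omega(0)$ in $L^q_{loc}$, and \eqref{ell} gives $u_n(0)\to u(0)$ in $W^{1,q}_{loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}(2)]
Boundedness is contained in Lemma \ref{lem.K}. Proposition \ref{prop.ac} shows that $\mathcal A$ is nonempty. Applied to a sequence in $\mathcal K$, it shows that $\mathcal A$ is compact in the metrizable space $W^{1,q}_{loc}$.

If a bounded set $\mathcal B\subset\Hb q$ were not attracted, there would be times $t_n\to\infty$ and points of $S(t_n)\mathcal B$ outside a fixed neighbourhood of $\mathcal A$. This contradicts Proposition \ref{prop.ac}.

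Finally, $\mathcal K$ is invariant under time shifts, so $\mathcal A\subset S(t)\mathcal A$. Conversely, any weak solution starting in $\mathcal A$ is bounded by \eqref{unif} and can be concatenated with the past of an element of $\mathcal K$. Therefore $S(t)\mathcal A\subset\mathcal A$.
\end{proof}

\section{Norm inflation for $p<2$}\label{s.neg}

We use the Lamb--Chaplygin dipole, see \cite[\S165]{Lamb} and \cite{MH}. This is a Lipschitz divergence free field $W$ such that $W(x-te_1)$ solves the Euler equations, $\curl W$ vanishes outside the unit disc, and
\[
W(x)=|x|^{-4}\,(x_1^2-x_2^2,\ 2x_1x_2),\qquad|x|\ge1.
\]
By Bernoulli's law its pressure is $O(|x|^{-2})$, so it equals $\mathbb K(W\otimes W)$. For $p<2$, a rescaled dipole can be arbitrarily fast and arbitrarily small in $\Hb p$. We let it sweep up many distant patches of almost passive vorticity.

\begin{proof}[Proof of Theorem \ref{th.neg}]
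Put $\vartheta(t):=1-e^{-t}$. Fix an integer $n$ with $n^{1/p}\eb e^{-t_0}/3>M$, and let $c:=4n/\vartheta(t_0)$. By \eqref{time},
\[
\bar u(t,x):=ce^{-t}W\Big(\frac{x-c\vartheta(t)e_1}\delta\Big)
\]
is a weak solution of \eqref{eq} with $g=0$. Since $p<2$, we can fix $\delta<1/4$ so small that
\[
\|\bar u(0)\|_{\Hb p}\le Cc\,(\delta+\delta^{2/p-1})\le\eb/3.
\]

A particle on the $x_1$-axis ahead of the dipole has position $(c\vartheta(t)+\delta z(t))e_1$, where
\[
\delta z'=c\vartheta'(t)\,(z^{-2}-1).
\]
So $z$ decreases and stays above $1$. As long as $z\ge2$, we have $\delta z'\le-\frac34c\vartheta'$. Since $\frac34c\vartheta(t_0)=3n$, each of the particles starting at $3je_1$, $j=1,\dots,n$, has $z(t_0)\le2$. At time $t_0$ they all lie in $B^{1/2}_{x_*}$, where $x_*:=4ne_1$. By continuity, there is $r_0\in(0,1/2)$ such that the flow of $\bar u$ at time $t_0$ maps all the discs $\mathcal D_j:=B^{r_0}_{3je_1}$ into $B^{1/2}_{x_*}$.

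For $k\in\mathbb N$ define
\[
\xi_k(x):=\frac\eb3|\mathcal D_1|^{-1/p}\,\sgn(\sin kx_1)\sum_{j=1}^n1_{\mathcal D_j}(x),\qquad u_{0,k}:=\bar u(0)+\Gamma*\xi_k\in\Hb\infty.
\]
A unit disc meets at most one $\mathcal D_j$, so $\|\xi_k\|_{L^p_b}=\eb/3$. The functions $\xi_k$ are uniformly bounded, have a common compact support and tend weakly to zero. Hence $\Gamma*\xi_k\to0$ uniformly on $\R^2$, and $\|u_{0,k}\|_{\Hb p}\le\eb$ for large $k$.

Let $u_k$ be the solution with initial data $u_{0,k}$. By \eqref{unif}, Lemma \ref{lem.comp} and the uniqueness of $\bar u$, we have $u_k\to\bar u$ in $C([0,t_0];L^2_{loc})$. By Proposition \ref{prop.dl}(2), the measure of the set of $y\in\bigcup_j\mathcal D_j$ with $X^k_{t_0,0}(y)\notin B^1_{x_*}$ tends to zero. On $\bigcup_j\mathcal D_j$ the initial vorticity equals $\xi_k$, so \eqref{duh} gives
\[
\liminf_{k\to\infty}\|\omega_k(t_0)\|_{L^p(B^1_{x_*})}\ge e^{-t_0}n^{1/p}\eb/3>M.
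\]
It remains to take $k$ large and to move the origin to $x_*$.
\end{proof}

\section{Appendix. The confinement lemma}

To prove Lemma \ref{lem.conf}, we reverse time and let a circle shrink faster than any particle lying on it. The circle has to move fast only when much vorticity is close to it. In that case it also leaves much vorticity behind, and the total amount available is limited.

\begin{proof}[Proof of Lemma \ref{lem.conf}]
Replace $u$ by $-\tau\ell^{-1}u(t_1-\tau t,x_0+\ell x)$, and $F$ by $\tau^2F(t_1-\tau t,x_0+\ell x)$. Then $u\in L^\infty(0,1;\Hb2)\cap C([0,1];L^2_{loc})$ and $\Dt\omega+\divv(u\omega)=F$. Writing $B^R:=B^R_0$, the hypothesis becomes
\begin{equation}\label{small}
\|\omega(0)\|^2_{L^2(B^4)}+\int_0^1\big(\|\omega\|^2_{L^2(B^4)}+\|u\|^2_{L^2(B^4)}+\|F\|^2_{L^2(B^4)}\big)dt\le c_0.
\end{equation}
We show that, for every $\eb\in(0,1/8]$, each trajectory $Y$ of the mollified field $u^\eb$ with $|Y(0)|>2$ satisfies $|Y(1)|>1$. The flow of $u^\eb$ from time $1$ to time $0$ then maps $B^1$ into $\overline{B^2}$. By Proposition \ref{prop.dl}(2), the same is true a.e.\ for the flow of $u$. Since the circle $\partial B^2$ is a null set, this is the assertion of the lemma.

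\emph{Step 1: the weight.} Let $\lambda\in(0,1]$, to be chosen later. Fix $\eta\in C_0^\infty(-\frac12,\frac12)$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac14,\frac14]$. For $z,w\in\R$ put $d(z):=|z|+\eb$ and
\[
\phi(z,w):=\eta(z)\,\frac{\big(|w|-\lambda d(z)^{-1/4}\big)_+}{d(z)},\qquad\Phi(z,w):=\int_z^\infty\phi(z',w)\,dz'.
\]
Then $\Phi\in C^1(\R^2)$, $\partial_z\Phi=-\phi$, and
\[
\partial_w\Phi(z,w)=\sgn w\int_z^\infty\frac{\eta(z')}{d(z')}\,1_{\{d(z')>(\lambda/|w|)^4\}}\,dz'.
\]
In particular, $|\partial_w\Phi|\le1/\eb$. Since $d\le1$ on the support of $\eta$, we also have $|\partial_w\Phi|\le8\log_+(|w|/\lambda)$. Thus, uniformly in $\eb$,
\begin{equation}\label{Phi}
|\partial_w\Phi|\le8|w|/\lambda,\qquad0\le\Phi\le4w^2/\lambda.
\end{equation}
For $r\in[1,2]$ define
\[
J(t,r):=\int_{\R^2}\phi(|x|-r,\omega(t,x))\,dx,\qquad b(t):=\|u(t)\|_{L^2(B^4)}+\|\omega(t)\|_{L^2(B^4)}.
\]

\emph{Step 2: the speed on a circle.} We claim that there is an absolute constant $C_0$ such that
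\begin{equation}\label{v}
|u^\eb(t,x)|\le v(t,r):=C_0\big(J(t,r)+\lambda+b(t)\big),\qquad|x|=r\in[1,2].
\end{equation}
The field $u-\Gamma*(\omega1_{B^4})$ is harmonic in $B^4$, with $L^2(B^4)$-norm at most $Cb$. So it is bounded by $Cb$ on $B^3$. Since $|\Gamma^\eb(x)|\le C/(|x|+\eb)$, it follows that
\[
|u^\eb(t,x)|\le Cb(t)+C\int_{|x-x'|<1/4}\frac{|\omega(t,x')|}{|x-x'|+\eb}\,dx'.
\]
For $x'$ in this integral put $z:=|x'|-r$. Then $|z|\le|x-x'|<1/4$, and the integrand is at most
\[
\phi(z,\omega(t,x'))+\lambda|z|^{-1/4}|x-x'|^{-1}.
\]
The integral of the second term is at most $C\lambda$, by H\"older's inequality with exponents $3$ and $3/2$. This proves \eqref{v}.

\emph{Step 3: the shrinking circle.} For fixed $\eb$, the function $v$ is bounded, measurable in $t$ and continuous in $r$. By Carath\'eodory's theorem, the problem
\[
r'(t)=-2v(t,r(t)),\qquad r(0)=2,
\]
has a Lipschitz solution with values in $[1,2]$ on an interval $[0,t_*]$, where either $t_*=1$ or $r(t_*)=1$. Below, $v$ and $J$ are evaluated at $(t,r(t))$, and $\phi$ and $\Phi$ at $(|x|-r(t),\omega(t,x))$. Put
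\[
\mathcal M(t):=\int_{\R^2}\Phi\,dx\ge0.
\]
The integrand is supported in $B^{5/2}$, and $\phi$ is supported in the annulus $A_t:=\{||x|-r(t)|<1/2\}$. We have
\begin{equation}\label{virial}
\mathcal M(t_*)-\mathcal M(0)=\int_0^{t_*}\!\!\int_{\R^2}\Big(-2v\phi-\phi\,u\cdot\frac x{|x|}+F\,\partial_w\Phi\Big)dx\,dt.
\end{equation}
To see this, first replace $\omega$ by $\omega^\delta$ and $F$ by $F^\delta+E_\delta$, as in Proposition \ref{prop.dl}(3). The identity then follows from the chain rule and $\divv u=0$. We can let $\delta\to0$ because, for fixed $\eb$, the function $\partial_w\Phi$ is bounded and continuous and $\phi$ is Lipschitz in $w$.

The first two terms of the integrand in \eqref{virial} add up to at most $-v\phi+\phi\,(|u|-v)_+$. By \eqref{v}, the function $\psi:=(|u^\eb|-v)_+$ vanishes on the circle $|x|=r(t)$. Hardy's inequality along each ray therefore gives
\[
\Big\|\frac{\psi}{|x|-r(t)}\Big\|_{L^2(A_t)}\le C\|\nabla u^\eb\|_{L^2(A_t)}\le C\|\nabla u\|_{L^2(B^3)}.
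\]
Also $\|u-u^\eb\|_{L^2(A_t)}\le C\eb\|\nabla u\|_{L^2(B^3)}$. Using $\phi\le|\omega|/d$ and \eqref{ell}, we obtain
\[
\int\phi\,(|u|-v)_+\,dx\le\int_{A_t}|\omega|\Big(\frac\psi{||x|-r(t)|}+\frac{|u-u^\eb|}\eb\Big)dx\le Cb(t)^2.
\]
Together with \eqref{virial}, \eqref{Phi} and \eqref{small}, this yields
\[
\int_0^{t_*}vJ\,dt\le\mathcal M(0)+C\int_0^1b^2dt+\frac8\lambda\int_0^1\!\!\int_{B^4}|\omega||F|\,dx\,dt\le\frac{Cc_0}\lambda.
\]
By the definition of $v$, we have $v^2\le2C_0vJ+C(\lambda^2+b^2)$. Taking $c_0\le1$ and $\lambda:=c_0^{1/3}$, we conclude that
\[
2-r(t_*)\le2\Big(\int_0^{t_*}v^2dt\Big)^{1/2}\le C\Big(\frac{c_0}\lambda+\lambda^2\Big)^{1/2}\le Cc_0^{1/3}.
\]
Fix $c_0$ so small that the right-hand side is less than $1$. Then $t_*=1$ and $r(1)>1$.

\emph{Step 4: no trajectory enters the circle.} Let $\Lambda$ be a Lipschitz constant of $u^\eb$ in $x$, uniform in $t$. Let $Y$ be a trajectory of $u^\eb$ with $|Y(0)|>2$, and put $\zeta(t):=|Y(t)|-r(t)$. As long as $\zeta>0$, estimate \eqref{v} gives $|u^\eb(t,Y)|\le v+\Lambda\zeta$, and hence
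\[
\zeta'\ge-v-\Lambda\zeta+2v\ge-\Lambda\zeta.
\]
So $\zeta$ stays positive on $[0,1]$, and $|Y(1)|>r(1)>1$.
\end{proof}

\end{document}
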